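# A short proof of the vector-valued maximal inequality for polynomial averages along primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mehlhop's $\ell^2$-valued maximal inequality for polynomial ergodic averages and truncated singular integrals in integer and prime variables. It covers all $1<p<\infty$ and is uniform in the coefficients. We dominate the maximal function pointwise by ordinary maximal functions of a summable family of linear operators. The Ionescu–Wainger multiplier theorem is not assumed: the case we need is derived from Bessel's inequality and an elementary moment inequality.

## 1. Introduction

Let $k=k'+k''\ge1$. Put $\Lambda(n)=\log|n|$ if $|n|$ is prime and $\Lambda(n)=0$ otherwise. For $u\in\mathbb Z^k$ let $w(u)=\prod_{k'<i\le k}\Lambda(u_i)$.

Fix an open convex set $\Omega\subset\mathbb R^k$ with $B(0,c_\Omega)\subseteq\Omega\subseteq B(0,1)$, and write $\Omega_t=t\Omega$. Fix $\sigma\in(0,1]$ and a kernel $K:\mathbb R^k\setminus\{0\}\to\mathbb C$ such that
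$$
|K(x)|\le C_K|x|^{-k},\qquad \int_{\Omega_t\setminus\Omega_{t'}}K=0,\qquad |K(x)-K(x+y)|\le C_K\frac{|y|^\sigma}{|x|^{k+\sigma}}
$$
whenever $0<t'<t$ and $2|y|\le|x|$.

Let $S_1,\dots,S_{d_0}$ be commuting invertible measure-preserving transformations of a $\sigma$-finite measure space $X$. Let $\mathcal P_1,\dots,\mathcal P_{d_0}\in\mathbb Z[u_1,\dots,u_k]$ vanish at $0$ and have degree at most $D$, where $D\ge1$. Write $S^{\mathcal P(u)}=\prod_iS_i^{\mathcal P_i(u)}$ and $\vartheta(t)=\sum_{u\in\Omega_t}w(u)$, and define
$$
\mathcal A_tf(x)=\frac1{\vartheta(t)}\sum_{u\in\Omega_t}w(u)f(S^{\mathcal P(u)}x),\qquad
\mathcal H_tf(x)=\sum_{u\in\Omega_t\setminus\{0\}}w(u)K(u)f(S^{\mathcal P(u)}x).
$$
Sums over $u$ run over lattice points, and $\mathcal A_t=0$ if $\vartheta(t)=0$.

**Theorem 1.** *Let $1<p<\infty$, and let $\mathcal M_t$ be $\mathcal A_t$ or $\mathcal H_t$. Then*
$$
\Big\|\Big(\sum_i\sup_{t>0}|\mathcal M_tf_i|^2\Big)^{1/2}\Big\|_{L^p(X)}\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_{L^p(X)} .
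$$
*The constant depends only on $p,k,D$ and the fixed data $c_\Omega,C_K,\sigma$. In particular, it does not depend on the coefficients of $\mathcal P$.*

The case $\sigma=1$ is the main theorem of Mehlhop [Me]. Allowing $\sigma<1$ costs nothing here.

### Previous work

The scalar theory began with Bourgain [B] and Wierdl [W] for averages. Ionescu and Wainger [IW] proved the $\ell^p$ bounds for singular Radon transforms. Mirek, Stein and Trojan [MST] proved vector-valued inequalities without prime variables. With prime variables, Trojan [Tr] proved scalar variational estimates, and Mehlhop and Słomian [MS] proved scalar jump and oscillation estimates.

Mehlhop's proof imports the Ionescu–Wainger theorem, the Magyar–Stein–Wainger sampling principle, the continuous vector-valued Radon maximal theorem, and several $\ell^p$ estimates from [Tr, MS].

The most streamlined general method that we know is that of Kosz, Mirek, Słomian and Zhang [KMSZ], which builds on [KMPWW]. They prove a weighted Ionescu–Wainger theorem for canonical fractions, then a seminorm version of it, and from these deduce the results for integer variables. The multiplier theorem remains the difficult step. Its proofs in [IW, MSZ, Ta, KMPWW, KMSZ] rest on a combinatorial analysis of superorthogonality among denominators and numerators.

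### What is new

The contribution is the proof, which has three simplifications.

1. **The multiplier theorem is proved in three short steps** (Section 3). Proposition 5 is a case of [KMSZ, Theorem 1.9]. Our proof needs no partition of the denominators, no sunflowers and no Rubio de Francia type inequality.
2. **Only scalar linear operators have to be estimated.** Theorem 2 gives a pointwise bound from which Theorem 1 follows by the classical Fefferman–Stein inequality. We need no seminorm multiplier theorem, Banach-valued sampling principle, Rademacher–Menshov square functions, short variations or continuous Radon maximal theorem.
3. **Gauss sums and oscillatory integrals need no separate treatment.** Their decay follows by comparing the major and minor arc estimates (Lemma 6(c)).

Several ideas are borrowed. The approximation by a sum over rationals, and the use of a common denominator at large scales, are Bourgain's [B]. The frequency decomposition follows Duoandikoetxea–Rubio de Francia [DR] and Mirek [Mi]. Separating the real and arithmetic variables is the adelic viewpoint of [KMT, Ta]. Lemma 3 is an iterated Rosenthal inequality, of a kind known for $U$-statistics [GLZ] and in global hypercontractivity [KLLM, KLM]. Green and Sawhney [GS] applied global hypercontractivity to rational frequencies in a different problem.

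### Notation

Let $\Gamma=\{\gamma\in\mathbb N_0^k:1\le|\gamma|\le D\}$ and $d=|\Gamma|$, and identify $\mathbb R^\Gamma$ with $\mathbb R^d$. Put
$$
u^\Gamma=(u^\gamma)_{\gamma\in\Gamma},\qquad t\circ x=(t^{|\gamma|}x_\gamma)_{\gamma\in\Gamma},\qquad \rho(x)=\max_\gamma|x_\gamma|^{1/|\gamma|}.
$$
The function $\rho$ is subadditive, $\rho(t\circ x)=t\rho(x)$, and $|x|_\infty\le\rho(x)$ when $\rho(x)\le1$.

We write $e(t)=e^{2\pi it}$ and $e_\alpha(x)=e(\alpha\cdot x)$. Fourier transforms use the factor $e(-\xi\cdot x)$. For $\alpha\in\mathbb Q^d$, let $q(\alpha)$ be the least $q\ge1$ with $q\alpha\in\mathbb Z^d$. Distinct $\alpha,\alpha'$ satisfy $|\alpha-\alpha'|_\infty\ge1/(q(\alpha)q(\alpha'))$.

An estimate containing $\varepsilon$ holds for every $\varepsilon>0$, with a constant depending on $\varepsilon$.

### Results used without proof

We use Poisson summation, the Riesz–Thorin and Marcinkiewicz interpolation theorems, the divisor bound, and the following five results. None of them is an $L^p$ estimate for a Radon operator or a multi-frequency multiplier. Throughout, $N\ge3$ is an integer and $L=\log N$.

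**(SW)** *Siegel–Walfisz* [IK, Corollary 5.29]. For $A,B>0$, $q\le L^B$, $b\in\mathbb Z$ and every interval $I\subseteq[-N,N]$,
$$
\sum_{n\in I,\ n\equiv b\ (q)}\Lambda(n)=\mathbf 1_{(b,q)=1}\frac{|I|}{|(\mathbb Z/q\mathbb Z)^\times|}+O_{A,B}(NL^{-A}).
$$

**(WV)** *Weyl–Vinogradov*, in the form of [Tr, Theorem 1]. For each $A>0$ there is $B_0>0$ with the following property. Suppose that some coordinate of $\xi\in\mathbb R^d$ satisfies $|\xi_\gamma-a/q|\le q^{-2}$, where $(a,q)=1$ and $L^{B_0}\le q\le N^{|\gamma|}L^{-B_0}$. Then the sum of $e(\xi\cdot u^\Gamma)$ over the points of $\mathbb Z^{k'}\times\{\text{primes}\}^{k''}$ in any box contained in $[-N,N]^k$ is $O_A(N^kL^{-A})$.

**(CZ)** *Calderón–Zygmund* [St, Chapter I, §5]. Let $\mathcal K$ be a Schwartz function on $\mathbb R^d$ with $\|\widehat{\mathcal K}\|_\infty\le C$ and
$$
\sup_y\int_{\rho(x)\ge2\rho(y)}|\mathcal K(x-y)-\mathcal K(x)|\,dx\le C.
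$$
Then convolution with $\mathcal K$ has norm $O_p(C)$ on $L^p(\mathbb R^d)$ for $1<p<\infty$.

**(FS)** *Fefferman–Stein* [FS]. The Hardy–Littlewood maximal operator on $\mathbb Z$, applied to each component, is bounded on $\ell^p(\mathbb Z;\ell^2)$ for $1<p<\infty$.

**(MZ)** *Marcinkiewicz–Zygmund* [G, Theorem 5.5.1]. A bounded linear operator $U$ on $\ell^p$, applied to each component, has norm $O_p(\|U\|_{p\to p})$ on $\ell^p(\ell^2)$.

## 2. Reduction to a pointwise bound

Fix a constant $C_0$. Call a measurable function $\kappa:\mathbb R^k\to\mathbb C$ an *atom* if it vanishes outside $(-1,1)^k$, satisfies $|\kappa|\le C_0$ and $\int\kappa=0$, and obeys
$$
Z^{-k}\sum_{\square}\sup_{x,y\in\square}|\kappa(x)-\kappa(y)|\le C_0Z^{-\sigma}\qquad(Z=1,2,\dots).\tag{1}
$$
Here $\square$ runs over the partition of $[-1,1)^k$ into $Z^k$ equal half-open cubes. Given atoms $\kappa_j$, define operators on $\mathbb Z^d$ by
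$$
T_jf(x)=2^{-jk}\sum_u w(u)\kappa_j(2^{-j}u)f(x-u^\Gamma).
$$
By (SW) with $q=1$, their kernels are uniformly bounded in $\ell^1$.

For an integer $Q\ge1$, let $M_Qf(x)$ be the supremum of the averages of $y\mapsto|f(x-Qy)|$ over boxes in $\mathbb Z^d$ centred at $0$. Note that $|f|\le M_Qf$. Applying (FS) in each coordinate, on each coset of $Q\mathbb Z^d$, shows that $M_Q$ is bounded on $\ell^p(\mathbb Z^d;\ell^2)$ uniformly in $Q$.

**Theorem 2.** *Let $1<p<\infty$ and let $\kappa_1,\dots,\kappa_J$ be atoms. There are countably many linear operators $U_\iota$ on $\ell^p(\mathbb Z^d)$ and integers $Q_\iota\ge1$ such that, for every $f\in\ell^p(\mathbb Z^d)$,*
$$
\max_{J'\le J}\Big|\sum_{j=1}^{J'}T_jf\Big|\le\sum_\iota M_{Q_\iota}(U_\iota f),\qquad\text{and}\qquad\sum_\iota\|U_\iota\|_{p\to p}\le C(p,k,D,C_0,\sigma).
$$

**Proof of Theorem 1 from Theorem 2.** By Theorem 2, (FS), (MZ) and monotone convergence, the operator $f\mapsto\sup_J|\sum_{j=1}^JT_jf|$ is bounded on $\ell^p(\mathbb Z^d;\ell^2)$ for every sequence of atoms.

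First take $X=\mathbb Z^d$ and $S^{\mathcal P(u)}x=x-u^\Gamma$. The boundary of $\Omega$ or of $\Omega_{1/2}$ meets $O(Z^{k-1})$ of the cubes in (1), by convexity. Also, $2^{jk}K(2^jx)$ is bounded and $\sigma$-Hölder on $|x|\ge c_\Omega/2$, uniformly in $j$. Hence, for a suitable $C_0$, both
$$
\kappa_j=\mathbf 1_\Omega-2^k\mathbf 1_{\Omega_{1/2}}\qquad\text{and}\qquad\kappa_j(x)=2^{jk}K(2^jx)\mathbf 1_{\Omega\setminus\Omega_{1/2}}(x)
$$
are sequences of atoms.

Put $\mathcal B_jf(x)=2^{-jk}\sum_{u\in\Omega_{2^j}}w(u)f(x-u^\Gamma)$. Since $\Omega\cap\mathbb Z^k=\{0\}$, the sum $\sum_{j=1}^JT_j$ equals $\mathcal B_J-w(0)\,\mathrm{Id}$ for the first sequence and $\mathcal H_{2^J}$ for the second. So the vector-valued maximal inequality holds for these two dyadic families.

For $t<1$ we have $|\mathcal A_tf|\le|f|$ and $\mathcal H_tf=0$. For $t\ge1$, either $\vartheta(t)=0$ or $\vartheta(t)\gtrsim t^k$. This follows from (SW) for large $t$, and for bounded $t$ from the fact that nonzero weights are at least $(\log2)^{k''}$. Together with the size bound on $K$, this gives
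$$
|\mathcal A_tf|+|\mathcal H_tf-\mathcal H_{2^j}f|\lesssim\mathcal B_{j+1}|f|\qquad(2^j\le t<2^{j+1},\ j\ge0).
$$
This proves Theorem 1 on the lattice.

The general case follows by Calderón's transference argument [C]. Write $\mathcal P_i(u)=\sum_\gamma c_{i\gamma}u^\gamma$. The maps $\tilde S_\gamma=\prod_iS_i^{c_{i\gamma}}$ generate a measure-preserving $\mathbb Z^d$-action with $\tilde S^{u^\Gamma}=S^{\mathcal P(u)}$. Fix $t_0\ge1$ and apply the lattice inequality to the functions
$$
n\mapsto f_i(\tilde S^{-n}x)\,\mathbf 1_{|n|_\infty\le Z+t_0^D}.
$$
For $t\le t_0$ and $|n|_\infty\le Z$, the lattice operator applied to the $i$th function takes the value $\mathcal M_tf_i(\tilde S^{-n}x)$ at $n$. Take $p$th powers, integrate in $x$, divide by $(2Z)^d$, and let $Z\to\infty$. Finally let $t_0\to\infty$. The coefficients $c_{i\gamma}$ do not enter the constant. ∎

## 3. Multipliers near rationals

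In this section $r\ge4$ is a fixed even integer.

Let $Y=\prod_{\mathfrak p\in P}Y_{\mathfrak p}$ be a finite product of finite probability spaces. Let $E_{\mathfrak p}$ denote averaging in the coordinate $\mathfrak p$, and let $\Delta_{\mathfrak p}=\mathrm{Id}-E_{\mathfrak p}$. For $I\subseteq P$ put $E_I=\prod_{\mathfrak p\in I}E_{\mathfrak p}$ and $\Delta_I=\prod_{\mathfrak p\in I}\Delta_{\mathfrak p}$.

**Lemma 3.** *There is $\tau=\tau(r)\in(0,1]$ such that $\mathcal N=\prod_{\mathfrak p\in P}(E_{\mathfrak p}+\tau\Delta_{\mathfrak p})$ satisfies*
$$
\mathbb E|\mathcal NF|^r\le\sum_{I\subseteq P}\mathbb E\big(E_{P\setminus I}|\Delta_IF|^2\big)^{r/2}
$$
*for every function $F$ from $Y$ to a Hilbert space.*

**Proof.** Expanding $(|a|^2+2\operatorname{Re}\langle a,b\rangle+|b|^2)^{r/2}$ gives, for some $C_r\ge1$,
$$
|a+b|^r\le|a|^r+r|a|^{r-2}\operatorname{Re}\langle a,b\rangle+C_r\big(|a|^{r-2}|b|^2+|b|^r\big).
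$$
Take $\tau=C_r^{-1/2}$. If $|P|=1$, write $F=a+g$ with $a$ constant and $\mathbb Eg=0$. The linear term has mean zero, so
$$
\mathbb E|a+\tau g|^r\le|a|^{r-2}\big(|a|^2+\mathbb E|g|^2\big)+\mathbb E|g|^r\le(\mathbb E|F|^2)^{r/2}+\mathbb E|g|^r .
$$
This is the claim for one coordinate.

In general, pick $\mathfrak p\in P$ and let $\mathcal N'$ be the product of the other factors of $\mathcal N$. The case of one coordinate gives
$$
\mathbb E|\mathcal NF|^r\le\mathbb E\big(E_{\mathfrak p}|\mathcal N'F|^2\big)^{r/2}+\mathbb E|\mathcal N'\Delta_{\mathfrak p}F|^r.
$$
Apply the induction hypothesis to the first term, regarding $F$ as a function of the other coordinates with values in the Hilbert space of vector-valued $L^2$ functions on $Y_{\mathfrak p}$. This gives the terms with $\mathfrak p\notin I$. Apply it to the second term with the coordinate $\mathfrak p$ fixed. This gives the terms with $\mathfrak p\in I$. ∎

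For $s\ge1$ put
$$
R=2^s,\qquad Q=R!,\qquad Y=(\mathbb Z/Q\mathbb Z)^d,\qquad\Sigma_s=\{\alpha\in\mathbb Q^d:R/2\le q(\alpha)<R\}.
$$
Give $Y$ the uniform probability measure. The next lemma is an $L^r$ form of Bessel's inequality.

**Lemma 4.** *Let $\mu$ be a probability measure on $\mathbb Z^d$ such that $\int e_\alpha\,d\mu=0$ whenever $1<q(\alpha)\le R^3$. Then*
$$
\Big\|\sum_{\alpha\in\Sigma_s/\mathbb Z^d}\langle f,e_\alpha\rangle_\mu\,e_\alpha\Big\|_{L^r(Y)}\lesssim R^\varepsilon\|f\|_{L^r(\mu)}.
$$

**Proof.** In this proof frequencies are taken modulo $\mathbb Z^d$. By the Chinese remainder theorem, $Y$ is a product indexed by the set $P$ of primes up to $R$. We have $\Delta_{\mathfrak p}e_\alpha=e_\alpha$ if $\mathfrak p\mid q(\alpha)$, and $\Delta_{\mathfrak p}e_\alpha=0$ otherwise.

Let $\omega(q)$ be the number of distinct prime factors of $q$, and put
$$
\lambda(q)=\tau^{-\omega(q)}\mathbf 1_{R/2\le q<R},\qquad F=\sum_\alpha\lambda(q(\alpha))\langle f,e_\alpha\rangle_\mu\, e_\alpha .
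$$
The function to be estimated is $\mathcal NF$, and $\lambda\lesssim R^\varepsilon$ by the divisor bound. By Lemma 3 it suffices to bound the sublinear operator
$$
Wf(I,y)=\big(E_{P\setminus I}|\Delta_IF|^2\big)^{1/2}(y)
$$
from $L^r(\mu)$ to $L^r(2^P\times Y)$, with counting measure on $2^P$. By interpolation, it suffices to prove the bound $O(R^\varepsilon)$ on $L^2$ and on $L^\infty$.

*The $L^2$ bound.* The $e_\alpha$ with $q(\alpha)<R$ are orthonormal both in $L^2(Y)$ and in $L^2(\mu)$. By Bessel's inequality,
$$
\|Wf\|_2^2=\sum_I\|\Delta_IF\|_2^2=\sum_\alpha2^{\omega(q(\alpha))}\lambda(q(\alpha))^2|\langle f,e_\alpha\rangle_\mu|^2\lesssim R^\varepsilon\|f\|_{L^2(\mu)}^2 .
$$

*The $L^\infty$ bound.* Fix $I$ and $y$. Let $a$ run over the positive integers below $R$ whose set of prime factors is exactly $I$. Their number is at most
$$
\sum_a(R/a)^\varepsilon\le R^\varepsilon\prod_{\mathfrak p\in I}(\mathfrak p^\varepsilon-1)^{-1}\lesssim R^\varepsilon,\tag{2}
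$$
since only primes below $2^{1/\varepsilon}$ give factors exceeding $1$. Let $\zeta$ run over the frequencies for which $q(\zeta)<R$ and $q(\zeta)$ has no prime factor in $I$.

Each frequency of $\Delta_IF$ is uniquely of the form $\beta+\zeta$ with $q(\beta)$ equal to some $a$, and its denominator is $a\,q(\zeta)$. The function $e_\beta$ depends only on the coordinates in $I$. The $e_\zeta$ are orthonormal functions of the remaining coordinates. Therefore
$$
Wf(I,y)=\Big(\sum_\zeta\Big|\sum_a\lambda(a\,q(\zeta))\int f(n)\overline{e_\zeta(n)}\sum_{q(\beta)=a}e_\beta(y-n)\,d\mu(n)\Big|^2\Big)^{1/2}.
$$
We have $\sum_{q(\beta)\mid b}e_\beta=b^d\mathbf 1_{b\mathbb Z^d}$. By Möbius inversion, $\sum_{q(\beta)=a}e_\beta$ is a combination of these functions, over $b\mid a$, with coefficients in $\{0,\pm1\}$. Writing $\mu_b=b^d\mathbf 1_{y+b\mathbb Z^d}\,\mu$, we obtain
$$
Wf(I,y)\lesssim R^\varepsilon\sum_a\sum_{b\mid a}\Big(\sum_\zeta|\langle f,e_\zeta\rangle_{\mu_b}|^2\Big)^{1/2}.\tag{3}
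$$
Now
$$
\int e_{\zeta-\zeta'}\,d\mu_b=\sum_{q(\beta)\mid b}e_\beta(-y)\int e_{\zeta-\zeta'+\beta}\,d\mu=\mathbf 1_{\zeta=\zeta'}.
$$
Indeed, $\zeta-\zeta'+\beta$ has denominator at most $R^3$, and by coprimality it vanishes only when $\zeta=\zeta'$ and $\beta=0$.

Thus $\mu_b$ is a probability measure for which the $e_\zeta$ are orthonormal. By Bessel's inequality each summand in (3) is at most $\|f\|_{L^\infty(\mu)}$. By (2) and the divisor bound there are $O(R^\varepsilon)$ summands. ∎

For $\alpha\in\mathbb Q^d$ define
$$
G(\alpha)=\mathbb E_v\,e(-\alpha\cdot v^\Gamma),\qquad v\text{ uniform in }(\mathbb Z/q\mathbb Z)^{k'}\times\big((\mathbb Z/q\mathbb Z)^\times\big)^{k''},
$$
where $q$ is any multiple of $q(\alpha)$. The choice of $q$ does not matter, because the reduction maps between these groups are surjective homomorphisms.

For a function $m$ on $\mathbb R^d$, let $\|m\|_{(r)}$ be its norm as a Fourier multiplier on $L^r(\mathbb R^d)$. Let $[m]_s$ be the convolution operator on $\mathbb Z^d$ with symbol
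$$
\sum_{\alpha\in\Sigma_s}G(\alpha)\,m(\xi-\alpha).\tag{4}
$$
We only use functions $m$ supported in $|\theta|_\infty\le R^{-2r}$. For these, at most one term of (4) is nonzero at each $\xi$.

**Proposition 5.** *If $m$ is smooth and supported in $|\theta|_\infty\le R^{-2r}$, then $\|[m]_s\|_{r\to r}\lesssim R^\varepsilon\|m\|_{(r)}$.*

**Proof.** Let $g$ be a Schwartz function with $\hat g$ supported in $|\theta|_\infty<R^{-r}$, and let $q(\alpha)\le R^r$. Poisson summation gives
$$
\sum_{n\in\mathbb Z^d}g(n)e_\alpha(n)=\sum_{b\in\mathbb Z^d}\hat g(b-\alpha)=\mathbf 1_{\alpha\in\mathbb Z^d}\int g .\tag{5}
$$

Let $f$ be finitely supported. Define $g_\alpha$ on $\mathbb R^d$ by $\hat g_\alpha(\theta)=m(\theta)\hat f(\alpha+\theta)$, and set
$$
H(x,y)=\sum_{\alpha\in\Sigma_s/\mathbb Z^d}G(\alpha)g_\alpha(x)e_\alpha(y)\qquad(x\in\mathbb R^d,\ y\in Y).
$$
By Fourier inversion, $[m]_sf(n)=H(n,n)$. Since $r$ is even, $|H|^r$ expands into terms $g(x)e_\alpha(y)$ with $q(\alpha)\le R^r$ and with $\hat g$ supported in $|\theta|_\infty\le rR^{-2r}<R^{-r}$. So (5) gives the identity
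$$
\|[m]_sf\|_{\ell^r(\mathbb Z^d)}=\|H\|_{L^r(\mathbb R^d\times Y)}.\tag{6}
$$

Fix a smooth even function $\chi\ge0$ that is positive exactly on $(-1,1)^d$ and has $\int\chi^2=1$. Define $\Phi$ by $\hat\Phi(\theta)=(\chi*\chi)(R^{2r}\theta)$. Then $\Phi\ge0$ and $\int\Phi=1$. On $[-1,1]^d$, the function $1/(\chi*\chi)$ agrees with a fixed function in $C_c^\infty$. Hence $m=m'\hat\Phi$ with $\|m'\|_{(r)}\lesssim\|m\|_{(r)}$.

By (5), for each $x\in\mathbb R^d$ the measure $\mu^x(\{n\})=\Phi(x-n)$ satisfies the hypothesis of Lemma 4. Put
$$
F(x,y)=\sum_{\alpha\in\Sigma_s/\mathbb Z^d}\langle f,e_\alpha\rangle_{\mu^x}\,e_\alpha(y).
$$
Lemma 4 gives
$$
\|F\|_{L^r(\mathbb R^d\times Y)}^r\lesssim R^\varepsilon\int\sum_n|f(n)|^r\Phi(x-n)\,dx=R^\varepsilon\|f\|_{\ell^r}^r .
$$

The function $x\mapsto\langle f,e_\alpha\rangle_{\mu^x}$ has Fourier transform $\hat\Phi(\theta)\hat f(\alpha+\theta)$. Thus $H$ is obtained from $F$ by applying the multiplier $m'$ in $x$ and averaging over the translations $y\mapsto y-v^\Gamma$, with $v$ taken modulo $Q$. So $\|H\|_r\lesssim\|m\|_{(r)}\|F\|_r$, and (6) completes the proof. ∎

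## 4. Exponential sums

Let $\kappa$ be an atom, and let $\nu$ be the image of the measure $\kappa(x)\,dx$ under $x\mapsto x^\Gamma$. Put
$$
\mathfrak m_N(\xi)=N^{-k}\sum_uw(u)\kappa(u/N)e(-\xi\cdot u^\Gamma).
$$
Given $N$ and $\xi\in\mathbb R^d$, define the *height* of $\alpha\in\mathbb Q^d$ to be $\max\{q(\alpha),N\rho(\xi-\alpha)\}$.

For fixed $B$ and large $N$, at most one rational has height at most $L^B$. Indeed, two such rationals would be at distance at least $L^{-2B}$ and at most $2L^B/N$.

**Lemma 6.** *The following estimates hold uniformly over atoms.*

*(a) Let $A,B>0$. If $\alpha$ has height at most $L^B$, then*
$$
\mathfrak m_N(\xi)=G(\alpha)\hat\nu(N\circ(\xi-\alpha))+O_{A,B}(L^{-A}).
$$

*(b) For each $A>0$ there is $B\ge1$ such that $\mathfrak m_N(\xi)=O_A(L^{-A})$ whenever no rational has height at most $L^B$.*

*(c) There is $\delta\in(0,1]$ such that $|G(\alpha)\hat\nu(\theta)|\lesssim\max\{q(\alpha),\rho(\theta)\}^{-\delta}$ for all $\alpha\in\mathbb Q^d$ and $\theta\in\mathbb R^d$.*

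**Proof.** In (a) and (b) we may assume that $N$ is large. We use the cubes $\square$ of (1) with $Z=\lceil L^{C_1}\rceil$, where $C_1$ will be chosen.

Let $q(\alpha)\le L^B$. Splitting into residue classes modulo $q(\alpha)$, and using (SW) in each prime coordinate, gives for every $A'$
$$
N^{-k}\sum_{u\in N\square}w(u)e(-\alpha\cdot u^\Gamma)=G(\alpha)|\square|+O_{A',B}(L^{-A'}).\tag{7}
$$
Taking $\alpha=0$ shows that $N^{-k}\sum_{u\in N\square}w(u)\lesssim Z^{-k}$.

(a) Put $g(x)=\kappa(x)e\big(-(N\circ(\xi-\alpha))\cdot x^\Gamma\big)$. We must compare
$$
N^{-k}\sum_uw(u)e(-\alpha\cdot u^\Gamma)g(u/N)\qquad\text{and}\qquad G(\alpha)\int g.
$$
Replace $g$ on each cube by its value at the centre. The phase in $g$ has gradient $O(L^{BD})$, so by (1) both quantities change by $O(Z^{-\sigma}+L^{BD}/Z)$. After this replacement they differ by $O(Z^kL^{-A'})$, by (7). Choose $C_1$ large and then $A'$ large.

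(b) Take $C_1=A/\sigma$. Replacing $\kappa$ on each cube by its value at the centre costs $O(L^{-A})$. It therefore suffices to show
$$
\sum_{u\in N\square}w(u)e(-\xi\cdot u^\Gamma)=O(N^kL^{-A'}),\qquad A'=A+kC_1.\tag{8}
$$
Let $B_0$ be given by (WV) for the exponent $A'+k$, and put $B=\max\{1,dB_0\}$. By Dirichlet's theorem there are reduced fractions $a_\gamma/q_\gamma$ with
$$
q_\gamma\le N^{|\gamma|}L^{-B_0},\qquad|\xi_\gamma-a_\gamma/q_\gamma|\le q_\gamma^{-1}N^{-|\gamma|}L^{B_0}\le q_\gamma^{-2}.
$$
If every $q_\gamma$ were less than $L^{B_0}$, the rational $(a_\gamma/q_\gamma)_\gamma$ would have height at most $L^B$. Hence $\xi$ satisfies the hypothesis of (WV), and it still does after any change of signs of its coordinates.

Split the sum in (8) according to the signs of the prime variables, and write $\log|u_i|=\int_1^N\mathbf 1_{t<|u_i|}\,dt/t$ for each of them. This expresses the sum as an integral, of total mass $O(L^{k''})$, of unweighted sums over boxes. Now (WV) gives (8).

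(c) Let $B$ be given by (b) for $A=1$. We may assume that $h=\max\{q(\alpha),\rho(\theta)\}$ is large. Choose $N$ with $L^B<h\le2L^B$, and put $\xi=\alpha+N^{-1}\circ\theta$.

Then $\alpha$ has height $h$, so it is the only rational of height at most $L^{B+1}$. In particular, no rational has height at most $L^B$. Thus (a), with $B+1$ in place of $B$, and (b) both apply. They give
$$
|G(\alpha)\hat\nu(\theta)|\le|\mathfrak m_N(\xi)|+O(L^{-1})\lesssim L^{-1}\lesssim h^{-1/B}.\qquad∎
$$

## 5. Proof of Theorem 2

Fix an even integer $r\ge4$ with $r'<p<r$, where $r'=r/(r-1)$. Set $\kappa_j=0$ for $j\notin\{1,\dots,J\}$.

Let $\nu_j$ be the image of $\kappa_j(x)\,dx$ under $x\mapsto(2^jx)^\Gamma$. It has total variation $O(1)$, integral zero, and support in $\rho\le2^j$. These facts and Lemma 6(c) give
$$
|G(\alpha)\hat\nu_j(\theta)|\lesssim\min\big\{2^j\rho(\theta),\ (2^j\rho(\theta))^{-\delta},\ q(\alpha)^{-\delta}\big\}.\tag{9}
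$$

Fix a smooth function $\phi:\mathbb R^d\to[0,1]$ equal to $1$ on $\rho\le1/2$ and to $0$ on $\rho\ge1$. Put $\phi_n(\theta)=\phi(2^n\circ\theta)$ and $\psi_n=\phi_n-\phi_{n+1}$. Then $\psi_n$ vanishes unless $2^{-n-2}<\rho(\theta)<2^{-n}$. For $s\ge1$ and $l,n\in\mathbb Z$, define
$$
V_{s,l,n}=[\hat\nu_{n+l}\psi_n]_s\quad\text{if }n\ge2rs,\qquad V_{s,l,n}=0\quad\text{otherwise}.
$$
The restriction $n\ge2rs$ ensures the support condition of Proposition 5. For fixed $s$ and $l$, only finitely many $V_{s,l,n}$ are nonzero.

### Step 1. A linear estimate

*For each $p_1\in(r',r)$ there is $c>0$ such that, for all complex numbers $|z_n|\le1$,*
$$
\Big\|\sum_nz_nV_{s,l,n}\Big\|_{p_1\to p_1}\lesssim2^{-c(s+|l|)}.\tag{10}
$$

The operator in question is $[m]_s$ with $m=\sum_{n\ge2rs}z_n\hat\nu_{n+l}\psi_n$. At each point at most two of the $\psi_n$ are nonzero. Hence $|m|\lesssim1$, and (9) and Plancherel's theorem give
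$$
\|[m]_s\|_{2\to2}\lesssim2^{-\delta(s+|l|)/2}.
$$

Let $\mathcal K_n=\nu_{n+l}*\check\psi_n$. Since $\check\psi_n$ is an $L^1$-normalised dilate of a fixed Schwartz function,
$$
\|\mathcal K_n(\cdot-y)-\mathcal K_n\|_1\lesssim\min\{1,2^{-n}\rho(y)\},\qquad\int\rho(x)|\mathcal K_n(x)|\,dx\lesssim2^{n+|l|}.
$$
If $\rho(x)\ge2\rho(y)$, then $\rho(x-y)\ge\rho(y)$. So for $y\ne0$,
$$
\sum_n\int_{\rho(x)\ge2\rho(y)}|\mathcal K_n(x-y)-\mathcal K_n(x)|\,dx\lesssim\sum_n\min\Big\{1,\frac{\rho(y)}{2^n},\frac{2^{n+|l|}}{\rho(y)}\Big\}\lesssim1+|l|.
$$
By (CZ), $\|m\|_{(r)}\lesssim1+|l|$. Proposition 5 now gives
$$
\|[m]_s\|_{r\to r}\lesssim2^{\varepsilon s}(1+|l|).
$$
A convolution operator has the same norm on $\ell^{r'}$ as on $\ell^r$. Interpolating with the $\ell^2$ bound and taking $\varepsilon$ small proves (10).

### Step 2. The error is summable

For $1\le j\le J$ define
$$
\mathcal E_j=T_j-\sum_{s\ge1}\sum_nV_{s,j-n,n}.
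$$
By (10), for each $p_1\in(r',r)$ the series converges absolutely in operator norm and $\|\mathcal E_j\|_{p_1\to p_1}\lesssim1$. We claim that
$$
\|\mathcal E_j\|_{p\to p}\lesssim j^{-2}.\tag{11}
$$
By interpolation, it suffices to show that the symbol of $\mathcal E_j$ is $O_A(j^{-A})$ for every $A$. We may assume that $j$ is large.

Put $N=2^j$, and define $\mathfrak m_N$ using the atom $\kappa_j$. The sum over $n$ telescopes and $\hat\nu_j(0)=0$, so the symbol of $\mathcal E_j$ is
$$
\mathfrak m_N(\xi)-\sum_{s\ge1}\sum_{\alpha\in\Sigma_s}G(\alpha)\hat\nu_j(\xi-\alpha)\phi_{2rs}(\xi-\alpha).
$$
Take $B\ge2A/\delta$ so large that Lemma 6(b) holds. For each $s$, at most one $\alpha\in\Sigma_s$ contributes. By (9), the rationals of height greater than $L^B$ therefore contribute in total
$$
\lesssim\sum_s\min\{2^{-\delta s},L^{-\delta B}\}\lesssim L^{-\delta B/2}\le L^{-A}.
$$

If no rational has height at most $L^B$, then $\mathfrak m_N(\xi)=O(L^{-A})$ by Lemma 6(b). Otherwise there is exactly one such $\alpha$, and it lies in a set $\Sigma_s$ with $2^s\le2L^B$. Then
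$$
2^{2rs}\rho(\xi-\alpha)\le(2L^B)^{2r}L^B/N\le1/2,
$$
so $\phi_{2rs}(\xi-\alpha)=1$. By Lemma 6(a), the term of this $\alpha$ cancels $\mathfrak m_N(\xi)$ up to $O(L^{-A})$. Since $L=j\log2$, this proves (11).

### Step 3. Removing the supremum

By the definition of $\mathcal E_j$,
$$
\max_{J'\le J}\Big|\sum_{j=1}^{J'}T_jf\Big|\le\sum_{j=1}^J|\mathcal E_jf|+\sum_{s\ge1}\sum_{l\in\mathbb Z}\sup_{b\in\mathbb Z}\Big|\sum_{n\le b}V_{s,l,n}f\Big|.\tag{12}
$$
Fix $s$ and $l$. Write $V_n=V_{s,l,n}$, $R=2^s$ and $Q=R!$. We treat $n<R^2$ and $n\ge R^2$ separately.

*Small $n$.* We complete the sum, as in the Pólya–Vinogradov inequality. The indicator function of an interval in $\mathbb Z/R^2\mathbb Z$ has Fourier coefficients of modulus at most $1/(1+|h|)$, where $-R^2/2<h\le R^2/2$. Hence
$$
\sup_b\Big|\sum_{n\le b,\ n<R^2}V_nf\Big|\le\sum_{-R^2/2<h\le R^2/2}\frac1{1+|h|}\Big|\sum_{0\le n<R^2}e(hn/R^2)V_nf\Big|.\tag{13}
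$$
The coefficients $1/(1+|h|)$ sum to $O(s)$.

*Large $n$.* For $i=0,1,2$ put
$$
U^{(i)}=\sum_{n\ge R^2,\ n\equiv i\ (3)}V_n.
$$
Every partial sum of this series equals $U^{(i)}$ minus a tail $\sum_{n\ge a,\ n\equiv i\ (3)}V_n$, for some $a\ge R^2$ with $a\equiv i\pmod3$. For such $a$ define
$$
\Pi_ag(x)=Q^d\sum_{y\in\mathbb Z^d}\check\phi_{a-1}(Qy)\,g(x-Qy).
$$
Since $2^{a-1}\ge2^{R^2-1}\ge2Q$, the numbers $t_\gamma=2^{(a-1)|\gamma|}/Q$ are at least $1$. The weight of $g(x-Qy)$ is $O\big(\prod_\gamma t_\gamma^{-1}(1+|y_\gamma|/t_\gamma)^{-2}\big)$. Therefore $|\Pi_ag|\lesssim M_Qg$.

By Poisson summation, $\Pi_a$ has symbol $\sum_{\beta\in Q^{-1}\mathbb Z^d}\phi_{a-1}(\xi-\beta)$. We have $\Sigma_s\subset Q^{-1}\mathbb Z^d$. Moreover, $\phi_{a-1}$ and all $\psi_n$ with $n\ge R^2$ vanish outside $|\theta|_\infty<1/(2Q)$. So when we multiply the symbols of $\Pi_a$ and $V_n$, only the terms with $\beta=\alpha$ survive. The effect is to replace $\psi_n$ by $\phi_{a-1}\psi_n$, which equals $\psi_n$ for $n\ge a$ and $0$ for $n\le a-3$.

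The tail is thus exactly $\Pi_aU^{(i)}$, and we conclude that
$$
\sup_b\Big|\sum_{R^2\le n\le b}V_nf\Big|\lesssim\sum_{i=0}^2M_Q(U^{(i)}f).\tag{14}
$$

Insert (13) and (14) into (12), and use $|g|\le M_1g$. This gives a pointwise bound of the form stated in Theorem 2. By (10) and (11), the $\ell^p$ norms of the linear operators that occur have sum
$$
\lesssim\sum_{j\ge1}j^{-2}+\sum_{s\ge1}\sum_{l\in\mathbb Z}s\,2^{-c(s+|l|)}\lesssim1,
$$
uniformly in $J$ and in the atoms. This proves Theorem 2, and with it Theorem 1. ∎
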